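\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\No}{N}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
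\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\vL}{\varLambda}
\newcommand{\vO}{\varOmega}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[On $k$-free polynomials in arbitrary characteristic]{On $k$-free
polynomials in arbitrary characteristic:\\[2mm] stabilisers, roots and
isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear bijection that preserves the $k$-free integers of a number field is
a field automorphism followed by multiplication with a unit. Seguin proved
the analogue for polynomials in characteristic $0$. He asked what happens in
positive characteristic, and over which fields the polynomials with a root
are rigid in the same sense. We answer both questions for all fields. The
$k$-free polynomials are rigid precisely when the field is infinite and its
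characteristic does not divide $k$. The polynomials with a root are rigid
precisely when the field is infinite and not separably closed. We also treat
varieties of higher dimension, and show that the $k$-free shift of a curve
over a finite field remembers exactly $k$ and the zeta function.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial over a field $K$ is square-free if no square of an irreducible
polynomial divides it. Although this is a multiplicative condition, it
singles out a subset $V_2$ of the vector space $K[X]$, and one may ask for the
linear symmetries of this set. The maps
\begin{equation}\label{eq:standard}
   f(X) \,\longmapsto\, c\, f(aX+b), \qquad a,c\in K^{\times},\; b\in K,
\end{equation}
are evident ones, and we call them \emph{standard}. They also preserve the
set $V_k$ of $k$-free polynomials, for every $k\geqslant 2$. When there are no
others, the set is \emph{rigid}: together with the linear structure, it
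determines the multiplication up to a constant.

For rings of algebraic integers, this question comes from dynamics. The
$k$-free integers generate a shift space, and their linear symmetries govern
its extended symmetry group \cite{BBHLN}. Baake, Bustos and Nickel proved
rigidity for quadratic fields \cite{BBN1} and for cyclotomic fields
\cite{BBN}. Gundlach and Kl\"uners \cite{GK} then settled all number fields,
and showed that the shift space determines the field and the exponent $k$.

Polynomial rings have infinite rank, and a linear bijection need not respect
degrees. Nevertheless, Seguin \cite{Seg} proved that $V_k\subset K[X]$ is rigid
in characteristic $0$. He obtained the same conclusion for the set $Z_1$ of
polynomials with a root in $K$, when $K$ is Hilbertian or $K=\RR$. In
\cite[Sec.~1.2]{Seg}, he poses the following problems, which to our knowledge
have remained open.
\begin{itemize}\itemsep=2pt
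\item[(Q1)] Does the theorem on $k$-free polynomials hold in positive
  characteristic?
\item[(Q2)] Can $Z_1$ fail to be rigid over a field that is not algebraically
  closed? What happens over non-Archimedean local fields?
\end{itemize}

We solve both problems for every field. If $K$ is infinite of characteristic
$p>0$, and $Q$ is the largest power of $p$ that divides $k$, the group of
linear symmetries is
\[
   \stab(V_k) \,\simeq\, \GL\bigl(Q,K[X^Q]\bigr) \rtimes \Aut_K(K[X]) ;
\]
see Theorem~\ref{thm:line}. Thus, rigidity holds if and only if $p\nmid k$. This
obstruction is confined to curves. On a variety of dimension at least $2$
with dense rational points, the $k$-free functions are rigid in every
characteristic (Theorem~\ref{thm:rigid}). The answer to (Q2) is that $Z_1$ is
rigid if and only if $K$ is infinite and not separably closed
(Theorem~\ref{thm:roots}). This includes all local fields.

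Finite fields give the closest analogue of the number field setting, and yet
the opposite result. For every $k\geqslant 2$, the linear symmetries of
$V_k\subset\FF_q[X]$ form an uncountable group, which is transitive on $V_k$ and
induces all degree-preserving permutations of the primes
(Theorem~\ref{thm:finite}). The $k$-free shifts of two smooth affine curves
are conjugate if and only if the curves have the same zeta function
(Theorem~\ref{thm:dyn}). For projective curves with one rational point
removed, this means that their Jacobians are isogenous.

Our guide is the argument of \cite{BBN}. There, the hypothesis on $V_k$ is
first turned into information at individual primes. The identities one wants
are then obtained as congruences modulo infinitely many split primes, which
forces them to hold exactly; see \cite[Lemmas~4.1 and 5.4]{BBN}, and
\cite[Prop.~2.1]{Seg} for an abstract form of the second step. We apply this
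second step to iterated commutators. It shows that an operator which respects
the $k$-th powers of the primes of degree one is a differential operator,
whose order can then be bounded. The first step in \cite{BBN} uses that a
$\ZZ$-linear map commutes with multiplication by a rational prime. This has no
counterpart in $K[X]$, and we replace it by a Bertini argument for (Q1) and by
a computation with cumulants for (Q2). Over a finite field, there are only
finitely many primes of degree one, and the second step is lost. The sieve,
which supplies test elements in \cite{BBN}, then constructs symmetries.

\smallskip

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:infinite} deals
with $k$-free elements over infinite fields. After an intermezzo on power sums
and cumulants in Section~\ref{sec:inter}, we answer (Q2) in
Section~\ref{sec:roots}. Finite fields are the subject of
Section~\ref{sec:finite}, and the dynamical consequences follow in
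Section~\ref{sec:dyn}.

\section{Preliminaries and known results}\label{sec:prelim}

Let $K$ be a field of characteristic $p\geqslant 0$. The condition $p\nmid k$ is
always satisfied when $p=0$. By an \emph{affine domain}, we mean a finitely
generated commutative $K$-algebra $R$ that is an integral domain of Krull
dimension $d\geqslant 1$. For $k\geqslant 2$, its set of \emph{$k$-free} elements is
\[
    V_k \,=\, V_k(R) \,=\, R\setminus\bigcup\nolimits_{\fm}\fm^k ,
\]
where $\fm$ runs through the maximal ideals. Such an ideal is \emph{rational}
if $R/\fm=K$, and \emph{regular} if the local ring $R_{\fm}$ is regular. We say
that $R$ has \emph{enough points} if its rational maximal ideals have
intersection $0$. This forces $K$ to be infinite. Since some non-zero element
of $R$ lies in all non-regular maximal ideals, the regular rational ones then
have intersection $0$ as well.

Write $M_g$ for the multiplication by $g$. A $K$-linear bijection
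$A\colon R\to R'$ is \emph{standard} if $A=M_{\varepsilon}\circ\sigma$, with a unit
$\varepsilon$ of $R'$ and an isomorphism $\sigma$ of $K$-algebras. For $R=R'=K[X]$,
these are the maps \eqref{eq:standard}. The \emph{stabiliser} $\stab(S)$ of
$S\subseteq R$ is the group of $K$-linear bijections $A$ of $R$ with $A(S)=S$, and
$S$ is \emph{rigid} if all of them are standard. For $k\geqslant 1$, we also set
\[
    Z_k \,=\, \bigcup\nolimits_{a\in K} (X-a)^k K[X] .
\]
The known results \cite[Thm.~3.1, Secs.~4 and 5]{Seg} read as follows. They
will not be used below.

\begin{fact}
If\/ $p=0$ and\/ $k\geqslant 2$, the subsets\/ $V_k$ and\/ $Z_k$ of\/ $K[X]$ are
rigid. If\/ $K$ is Hilbertian or\/ $K=\RR$, the set\/ $Z_1$ is rigid. \qed
\end{fact}

We identify $g\in R$ with the operator $M_g\in\End_K(R)$. An operator $T$ that
commutes with $R$ equals $M_{T(1)}$, and so belongs to $R$.

\begin{lemma}\label{lem:standard}
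A\/ $K$-linear bijection\/ $A\colon R\to R'$ with\/ $ARA^{-1}=R'$ is standard.
\end{lemma}

\begin{proof}
The relation $AM_gA^{-1}=M_{\sigma(g)}$ defines an isomorphism $\sigma$ of
$K$-algebras, and $A(g)=\sigma(g)A(1)$. As $A$ is onto, $A(1)$ is a unit.
\end{proof}

Following \cite[\S 16.8]{EGA}, an operator $T\in\End_K(R)$ has \emph{order} at
most $n$ if all its $(n+1)$-fold commutators with elements of $R$ vanish. The
operators of order at most $0$ are thus the elements of $R$. If $T$ has order
exactly $n\geqslant 1$, some commutator $[T,g]$ has order exactly $n-1$, and the
\emph{symbol}
\[
   (g_1,\ldots,g_n)\,\longmapsto\,[\cdots[[T,g_1],g_2],\ldots,g_n]\,\in\, R
\]
is non-zero and a $K$-derivation in each argument. If $Q=1$, or if $Q$ is a
power of $p>0$, the $Q$-fold commutator of $T$ with $g$ equals $[T,g^Q]$. This
follows from the binomial theorem, because left and right multiplication by
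$g$ commute.

\section{The stabiliser of $k$-free elements over infinite fields}
\label{sec:infinite}

We begin by recovering the ideals $\fm^k$ from the set $V_k$. The idea to do
this with subspaces of finite codimension is taken from \cite{Seg}, where it
is attributed to Gundlach.

\begin{lemma}\label{lem:bertini}
Let\/ $K$ be infinite, $R$ an affine domain and\/ $k\geqslant 2$. Every subspace\/
$H\subseteq R$ of finite codimension with\/ $H\cap V_k=\varnothing$ is contained in
some\/ $\fm^k$. Hence, the ideals\/ $\fm^k$ are the maximal subspaces with these
two properties.
\end{lemma}

\begin{proof}
Let a bar denote the extension of scalars to an algebraic closure $\bar K$, and
let $Y$ be the space of maximal ideals of $\bar R$. The local ring at each
$\fn\in Y$ has dimension $d$, so $\dim_{\bar K}\bar R/\fn^2\geqslant d+1$. For a
subspace $U\subseteq R$, put
\[
    Y_U \,=\, \{\fn\in Y : \bar U+\fn^2\neq\bar R\}.
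\]
For each $\fn\in Y_H$, some non-zero linear form on $\bar R$ vanishes on
$\bar H+\fn^2$. By the Chinese remainder theorem (CRT), forms that belong to
distinct $\fn$ are linearly independent. Since $H$ has finite codimension,
$Y_H$ is finite.

Let $\cJ=(\bar R\otimes_{\bar K}\bar R)/I^2$, where $I$ is the kernel of the
multiplication map. This is a finitely generated $\bar R$-module via the first
factor. Its fibre at $\fn$ is $\bar R/\fn^2$, in which $1\otimes f$ takes the value
$f \bmod \fn^2$. By Nakayama's lemma, $Y_U$ is the support of the cokernel of
$\bar R\otimes_K U\to\cJ$, and is therefore closed. Now, $Y$ is Noetherian and
$Y_H$ is the intersection of the $Y_U$ over all finite-dimensional
$U\subseteq H$. So, $Y_U=Y_H$ for all sufficiently large $U$ of this kind.

Assume that $H$ lies in no $\fm^k$. Choose $U$ as above, and so large that
$U\not\subseteq\fm^k$ for the finitely many $\fm=\fn\cap R$ with $\fn\in Y_H$.
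Partition $Y\setminus Y_H$ into finitely many locally closed subvarieties on
which $\cJ$ is locally free. Over each of them, the pairs $(\fn,f)$ with
$f\in\bar U\cap\fn^2$ form a vector bundle of rank at most $\dim U-d-1$. Its
total space has dimension less than $\dim U$. Consequently, the $f\in\bar U$
that lie in $\fn^2$ for some $\fn\notin Y_H$ are contained in a proper closed
subset of $\bar U$.

Since $K$ is infinite, some $f\in U$ avoids this subset as well as the finitely
many ideals $\fm^k$ just considered. An element of any $\fm^k$ lies in $\fn^2$
for each $\fn$ above $\fm$, so $f$ is $k$-free. This contradiction proves the
first claim. The second follows because the ideals $\fm^k$ have finite
codimension and none of them contains another.
\end{proof}

Given $R$ and $k\geqslant 1$, let $Q$ be the largest power of $p$ that divides $k$
if $d=1$ and $p>0$, and let $Q=1$ in all other cases. The next result is where
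congruences become identities.

\begin{prop}\label{prop:order}
Let\/ $R$ have enough points, and let\/ $k\geqslant 1$. If\/ $T\in\End_K(R)$
satisfies\/ $T(\fm^k)\subseteq\fm^k$ for all rational\/ $\fm$, it has order less
than\/ $Q$.
\end{prop}

\begin{proof}
The operators with this property form an algebra $\cE$ that contains $R$. For
$T\in\cE$ and $f,g_1,\ldots,g_k\in R$, consider
\[
   h\,=\,[\cdots[T,g_1],\ldots,g_k](f)\,=\sum_{I\subseteq\{1,\ldots,k\}}
   (-1)^{|I|}\Bigl(\prod_{i\in I}g_i\Bigr)\,
   T\Bigl(f\prod_{i\notin I}g_i\Bigr).
\]
Let $\fm$ be rational. Adding constants to the $g_i$ does not change $h$, so we
may compute $h$ with all $g_i\in\fm$. Then, the terms with $I\ne\varnothing$ lie in
$\fm$, and the remaining one lies in $T(\fm^k)\subseteq\fm$. Thus, $h$ belongs to
every rational $\fm$, which gives $h=0$. So, $T$ has finite order.

Suppose that this order is at least $Q$. By taking commutators, we find an
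$S\in\cE$ of order exactly $Q$. Choose a regular rational $\fm$ modulo which the
symbol of $S$ does not vanish. The symbol then induces a non-zero multilinear
form on $\fm/\fm^2$.

If $d=1$, take an $x\in\fm$ that spans $\fm/\fm^2$. Then, $c=[S,x^Q]$ is the
value of the symbol at $(x,\ldots,x)$, so $c\in R\setminus\fm$. As $c$ commutes
with $x^Q$, we get
\[
    (k/Q)\,x^{k-Q}c \,=\, [S,x^k](1) \,=\, S(x^k)-x^kS(1)\,\in\,\fm^k .
\]
This is impossible in the discrete valuation ring $R_{\fm}$, because $k/Q\ne0$
in $K$.

If $d\geqslant 2$, we have $Q=1$, and the derivation
$\delta(g)=[S,g]=S(g)-gS(1)$ maps $\fm^k$ into itself. It induces a non-zero
linear form on $\fm/\fm^2$, which has a non-zero kernel. So, there are
$x\in\fm$ and $y\in\fm\setminus\fm^2$ with $\delta(x)\notin\fm$ and
$\delta(y)\in\fm$. Now,
\[
   0\,\equiv\,\delta(xy^{k-1})\,\equiv\, y^{k-1}\delta(x) \pmod{\fm^k},
\]
which is impossible because the associated graded ring of $R_{\fm}$ is a
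domain.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let\/ $R$ and\/ $R'$ be affine domains over\/ $K$, where\/ $R$ has enough points,
and let\/ $k,\ell\geqslant 2$. Assume that\/ $\dim R\geqslant 2$ or that\/
$p\nmid k$. If\/ $A\colon R\to R'$ is a\/ $K$-linear bijection with\/
$A(V_k(R))=V_{\ell}(R')$, then\/ $A$ is standard and\/ $k=\ell$.
\end{theorem}

\begin{proof}
Let $\cE$ be the algebra of operators on $R$ that map every $\fm^k$ into itself,
and define $\cE'$ likewise for $R'$ and $\ell$. By Lemma~\ref{lem:bertini}, $A$
maps the $k$-th powers of the maximal ideals of $R$ bijectively to the
$\ell$-th powers of those of $R'$. Hence, $\cE'=A\cE A^{-1}$. Since $Q=1$,
Proposition~\ref{prop:order} gives $\cE=R$. So, $\cE'$ is commutative and
contains $R'$, which implies $\cE'=R'$. By Lemma~\ref{lem:standard}, we have
$A=M_{\varepsilon}\circ\sigma$. Then, $\sigma(\fm)^k=\sigma(\fm)^{\ell}$ for any $\fm$,
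and $k=\ell$ follows from Nakayama's lemma.
\end{proof}

For instance, over an algebraically closed field and for $d\geqslant 2$, the
linear bijections of $K[X_1,\ldots,X_d]$ that preserve the polynomials with
smooth (possibly empty) zero scheme are the non-zero constant multiples of the
polynomial automorphisms. For the affine line, the answer is as follows.

\begin{theorem}\label{thm:line}
Let\/ $K$ be infinite, $R=K[X]$ and\/ $k\geqslant 2$. Then,
\[
   \stab(V_k)\,=\,\stab(Z_k)\,=\,G\rtimes\Aut_K(K[X]),
\]
where\/ $G\simeq\GL(Q,K[X^Q])$ is the automorphism group of\/ $K[X]$ as a\/
$K[X^Q]$-module. In particular, either set is rigid if and only if\/ $p\nmid k$.
\end{theorem}

\begin{proof}
Put $C=K[X^Q]$, over which $R$ is free of rank $Q$. All $k$-th powers lie in $C$,
so $G$ fixes each ideal $\fm^k$. An automorphism $X\mapsto aX+b$ acts on $C$ by
$X^Q\mapsto a^QX^Q+b^Q$. It thus normalises $G$, and lies in $G$ only if it is
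trivial. So, the product is semi-direct, and it is contained in both
stabilisers.

Conversely, let $A$ preserve $V_k$ or $Z_k$. By Lemma~\ref{lem:bertini}, the
ideals $(X-a)^kR$ are the only subspaces of codimension $k$ that avoid $V_k$,
and hence also the only ones inside $Z_k$. So, $A$ permutes them, and
normalises the algebra $\cE$ of operators that map each of them into itself.
By Proposition~\ref{prop:order}, the elements of $\cE$ commute with $X^Q$.
Therefore, $\cE=\End_C(R)$, with centre $C$. Conjugation by $A$ then induces a
$K$-automorphism $\tau$ of $C$, say $\tau(X^Q)=\alpha X^Q+\beta$ with
$\alpha\neq 0$. For $a\in K$, the ideal
\[
    A\bigl((X-a)^kR\bigr)\,=\,(\alpha X^Q+\beta-a^Q)^{k/Q}R
\]
has the form $(X-b)^kR$ with $b\in K$, whence $(a^Q-\beta)/\alpha=b^Q$. The
$Q$-th powers form a subfield of $K$, and the cases $a=0$ and $a=1$ show that it
contains $\alpha$ and $\beta$. So, $\tau$ extends to some $\sigma\in\Aut_K(R)$, and
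$A\circ\sigma^{-1}\in G$.

If $Q=1$, we have $G=K^{\times}$. If $Q>1$, some element of $G$ exchanges the
basis elements $1$ and $X$, and is not standard.
\end{proof}

\begin{remark}
For $p=k=2$, one may exchange the coefficients of $X^{2i}$ and $X^{2i+1}$, for
all $i$ at once, without affecting square-freeness. In
\cite[Question~1.2]{Seg}, it is asked whether rigidity of $V_k$ can fail for a
finitely generated algebra with enough primes of degree one. By
Theorem~\ref{thm:line}, it can, even for a domain over a field. By
Theorem~\ref{thm:rigid}, every such domain is a curve with $p\mid k$. \exend
\end{remark}

\section{Intermezzo: Power sums and cumulants}\label{sec:inter}

Problem (Q2) cannot be attacked by a dimension count, since over $\bar K$ every
non-constant polynomial has a root. Our substitute needs two tools. Recall
that $K$ is \emph{formally real} if $-1$ is not a sum of squares in $K$ or,
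equivalently, if $K$ can be ordered.

\begin{lemma}\label{lem:power}
Let\/ $K$ be infinite and not formally real, let\/ $n\geqslant 2$ with\/
$p\nmid n$, and let\/ $t\in K$. Then, there are\/ $a_1,\ldots,a_r\in K$ such that\/
$\sum_j a_j^n=t$, while\/ $\sum_j a_j^i=0$ for all\/ $1\leqslant i<2n$ with\/
$i\neq n$.
\end{lemma}

\begin{proof}
Let $S_i$ be the set of sums of $i$-th powers in $K$. We have $-1\in S_i$. This
is clear for $p>0$, and classical for $p=0$; see \cite{Joly}. Indeed, by
Hilbert's identity \cite{Hil}, $(x_1^2+\dots+x_s^2)^i$ is a positive rational
combination of $2i$-th powers of rational linear forms, and these necessarily
span all linear forms. Evaluation at a non-zero vector with $\sum x_j^2=0$
gives, after clearing denominators, a vanishing sum of $2i$-th powers with a
non-zero term.

Since $x^{-1}=x^{i-1}(x^{-1})^i$, the set $S_i$ is an infinite subfield of $K$.
For $a\in K$, the polynomial $(a+X)^i$ maps $S_i$ into itself. By interpolation,
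its coefficient $ia$ lies in $S_i$. Hence, $S_i=K$ whenever $p\nmid i$.

The vectors $\bigl(\sum_j a_j^i\bigr)_{1\leqslant i<2n}$ form a set $\Sigma$ that is
closed under coordinate-wise addition and multiplication. As $S_n=K$, it
suffices to find, for each $i\ne n$, some $z\in\Sigma$ with $z_i=0\ne z_n$.
Suppose that there is none for some $i$. Then, $z_n$ is a function of $z_i$ on
$\Sigma$. Indeed, if $z_i=z_i'$, we can pick $z''\in\Sigma$ with $z''_i=-z_i$, and
obtain $z_n=-z_n''=z_n'$. We thus get a field homomorphism $\phi\colon S_i\to K$
with $\phi(a^i)=a^n$ for all $a\in K$.

Write $i=ei_0$ with $p\nmid i_0$, where $e$ is a power of $p$, and $e=1$ if $p=0$.
Since $S_{i_0}=K$, all $e$-th powers lie in $S_i$. So, $\psi(x)=\phi(x^e)$ is a
field homomorphism $K\to K$ with $\psi(a)^{i_0}=a^n$. Applied to $1+a$, this
gives
\[
    \sum_{j=0}^{i_0}\binom{i_0}{j}\psi(a)^j \,=\,
    \sum_{j=0}^{n}\binom{n}{j}a^j \qquad\text{for all } a\in K^{\times}.
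\]
The characters of $K^{\times}$ on either side are pairwise distinct, because $K$
is infinite, and the two terms with $j=1$ have non-zero coefficients. By the
linear independence of characters, there are $j,j'\geqslant0$ with $\psi(a)=a^j$
and $a=\psi(a)^{j'}$ for all $a\in K^{\times}$. This forces $jj'=1$, so $\psi$ is
the identity and $i_0=n$. But $i=en$ contradicts $n\neq i<2n$.
\end{proof}

Next, let $\lambda\colon K[X]\to K$ be linear with $\lambda(1)=1$. As in the umbral
calculus \cite{RS}, we treat $\lambda$ like the law of a random variable. Its
\emph{moments} are $m_i=\lambda(X^i)$, and its \emph{cumulants}
$\kappa_i=\kappa_i(\lambda)$ are defined by
\begin{equation}\label{eq:cumulant}
   m_j \,=\, \sum_{i=1}^{j}\binom{j-1}{i-1}\kappa_i\, m_{j-i}
   \qquad (j\geqslant 1).
\end{equation}
No division occurs here. So, $\kappa_n$ is a universal polynomial over $\ZZ$ in
the moments, homogeneous of weight $n$ when $m_i$ has weight $i$. It is the sum
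of $m_n$ and of terms of degree at least $2$ in $m_1,\ldots,m_{n-1}$. For
$u\in K[X]$ and a second form $\mu$ with $\mu(1)=1$, we set
\[
    (u_*\lambda)(f)\,=\,\lambda(f\circ u)\quad\text{and}\quad
    (\lambda*\mu)(f)\,=\,(\lambda\otimes\mu)\bigl(f(X+Y)\bigr).
\]
Then, one has
\begin{equation}\label{eq:additive}
   \kappa_i\bigl((aX)_*\lambda\bigr)=a^i\kappa_i(\lambda)\quad\text{and}\quad
   \kappa_i(\lambda*\mu)=\kappa_i(\lambda)+\kappa_i(\mu).
\end{equation}
Over $\QQ$, this holds because $\sum\kappa_iT^i/i!$ is the logarithm of
$\sum m_iT^i/i!$. Being polynomial identities over $\ZZ$ in the moments, the
relations hold over every field.

\section{The stabiliser of the polynomials with a root}\label{sec:roots}

Call a polynomial \emph{rootless} if it does not lie in $Z_1$. Call a linear
form $\lambda$ on $K[X]$ \emph{good} if $\lambda(1)=1$ and $\lambda(w)\neq0$ for all
rootless $w$. The evaluations at elements of $K$ are good.

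\begin{lemma}\label{lem:good}
Let\/ $\lambda$ and\/ $\mu$ be good, $u\in K[X]$, and\/ $w$ rootless. Then, the
forms\/ $u_*\lambda$, $\lambda*\mu$ and\/
$\lambda_w\colon f\mapsto\lambda(wf)/\lambda(w)$ are good.
\end{lemma}

\begin{proof}
Let $f$ be rootless. Then, so are $f\circ u$ and $wf$. Applying $\lambda$ to
$f(X+Y)$ in the variable $X$ gives a polynomial $g(Y)$ with
$g(b)=\lambda(f(X+b))\ne0$ for all $b\in K$. Hence,
$(\lambda*\mu)(f)=\mu(g)\neq0$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let\/ $K$ be infinite, with a separable extension\/ $L$ of finite degree\/
$\nu\geqslant2$. For each\/ $j\geqslant1$, the rootless polynomials are Zariski
dense among those of degree at most\/ $\nu j$.
\end{lemma}

\begin{proof}
The polynomials $c\prod_{i=1}^{j}\No_{L/K}(X-\theta_i)$ with $c\in K^{\times}$ and
$\theta_i\in L\setminus K$ are rootless, and their parameters are dense in the
$K$-vector space $K\times L^j$. Since $L\otimes_K\bar K\simeq\bar K^{\nu}$, the
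parametrisation becomes $c\prod_{i=1}^{\nu j}(X-t_i)$ over $\bar K$, which has
dense image.
\end{proof}

\begin{prop}\label{prop:good}
Let\/ $K$ be infinite, and neither separably closed nor formally real. Then,
every good form is the evaluation at some\/ $a\in K$.
\end{prop}

\begin{proof}
Fix a separable irreducible $P\in K[X]$ of degree $\nu\geqslant2$, and an integer
$n\geqslant\nu$ with $p\nmid n$. We first show that
\begin{equation}\label{eq:vanish}
    \kappa_n(\lambda)\,=\,0\qquad\text{for every good }\lambda .
\end{equation}
Some multiple of $\nu$ lies in $[n,2n)$. By Lemma~\ref{lem:dense}, there is thus
a rootless $f=\sum f_iX^i$ of degree less than $2n$ with $f_n\ne0$. Suppose
that $\kappa_n(\lambda)\ne0$, and take $a_1,\ldots,a_r$ from
Lemma~\ref{lem:power}, with $t=-f_0/(f_n\kappa_n(\lambda))$. The convolution
$\mu$ of the forms $(a_jX)_*\lambda$ is good. By \eqref{eq:additive}, we have
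$\kappa_n(\mu)=-f_0/f_n$, and all other cumulants of $\mu$ of index less than
$2n$ vanish. By \eqref{eq:cumulant}, the moments of $\mu$ of index
$1,\ldots,2n-1$ then agree with its cumulants. This gives $\mu(f)=0$, a
contradiction.

Now, fix a good $\lambda$. For any $g\in K[X]$, the expression
$\kappa_n((X+tg)_*\lambda)$ is a polynomial in $t$. It vanishes on $K$ by
\eqref{eq:vanish}, hence identically. Its linear coefficient is
\[
    \sum_{j=1}^{n}\frac{\partial\kappa_n}{\partial m_j}\,j\,\lambda(X^{j-1}g)
    \,=\,\lambda(sg), \qquad\text{where}\quad s\,=\,nX^{n-1}+\dots\,\neq\,0
\]
does not depend on $g$. So, the largest ideal $J$ inside $\ker\lambda$ is
non-zero. By its maximality, the form $g\mapsto\lambda(ug)$ is non-zero for every
$u\notin J$.

The ring $K[X]/J$ is reduced. Otherwise, there is a $u\notin J$ with $u^2\in J$.
Choose $c\in K$ with $P'(c)\neq0$. After replacing $u$ by a multiple, we have
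$\lambda(u)=-P(c)/P'(c)$. The rootless polynomial $P(c+u)$ is congruent to
$P(c)+P'(c)u$ modulo $J$, and so lies in $\ker\lambda$. This is impossible.

The generator of $J$ is therefore square-free. It lies in $\ker\lambda$, so it
has a root $a\in K$. Assume that $J\neq(X-a)K[X]$. Then, by the CRT, some
$e\in K[X]$ is an idempotent other than $0$ and $1$ modulo $J$. For rootless
$w$, all moments $m_i$ with $i\geqslant1$ of the good form $e_*(\lambda_w)$ are
equal to $\tau=\lambda(we)/\lambda(w)$. By \eqref{eq:vanish}, $\tau$ is a root of
the polynomial
\[
    \kappa_n(T,\ldots,T)\,=\,T+(\text{terms of higher degree})\,\neq\,0 .
\]
Hence, each rootless $w$ satisfies one of finitely many equations
$\lambda\bigl((e-\tau)w\bigr)=0$. None of them is trivial, because
$e-\tau\notin J$. This contradicts Lemma~\ref{lem:dense} for large $j$. So,
$J=(X-a)K[X]$, and $\lambda$ is the evaluation at $a$.
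\end{proof}

The proposition fails for $K=\RR$, where the integral over $[0,1]$ is good. For
ordered fields, we use positivity instead.

\begin{theorem}\label{thm:roots}
The set\/ $Z_1$ of polynomials with a root in\/ $K$ is rigid if and only if\/ $K$
is infinite and not separably closed. In particular, it is rigid over every
non-Archimedean local field.
\end{theorem}

\begin{proof}
Let $K$ be infinite and not separably closed, and write $H_a=(X-a)K[X]$. For
$A\in\stab(Z_1)$ and $b\in K$, the form
\[
    \lambda_{A,b}(f)\,=\,(Af)(b)\big/(A1)(b)
\]
is well defined and good, with kernel $A^{-1}(H_b)$. We claim that, for each
$a\in K$, there is a $b\in K$ with $A(H_a)=H_b$. If $K$ is not formally real, this
follows from Proposition~\ref{prop:good}, applied to $\lambda_{A^{-1},a}$.

Otherwise, fix an ordering of $K$. The polynomial $A\bigl((X-a)^2\bigr)$ has a
root $b$, and $\lambda=\lambda_{A,b}$ vanishes at $(X-a)^2$. We have
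$\lambda(u^2)\geqslant0$ for all $u\in K[X]$, since $u^2-\lambda(u^2)$ would
otherwise be a rootless element of $\ker\lambda$. For $g\in K[X]$ and all
$t\in K$, we thus get
\[
    0\,\leqslant\,\lambda\bigl((t(X-a)+g)^2\bigr)
    \,=\,2t\,\lambda\bigl((X-a)g\bigr)+\lambda(g^2).
\]
So, $\lambda$ vanishes on $H_a$, which proves the claim.

The claim also applies to $A^{-1}$, so $A$ permutes the ideals $H_a$. By
Proposition~\ref{prop:order} with $k=1$, the operators that map each $H_a$ into
itself are precisely the multiplications. Hence, $A$ normalises $K[X]$, and is
standard by Lemma~\ref{lem:standard}.

If $K=\FF_q$, membership in $Z_1$ only depends on the residue modulo $X^q-X$.
Infinitely many linear bijections fix all these residues, while only finitely
many are standard. If $K$ is separably closed, all irreducible factors of a
rootless $f$ are inseparable, so $f'=0$. The bijection $f\mapsto f+f'(0)$ then
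fixes each rootless polynomial, and thus preserves $Z_1$. It fixes $1$ and
$X^2$ and maps $X$ to $X+1$, so it is not standard.
\end{proof}

The argument for $\FF_q$, with $(X^q-X)^k$ as the modulus, also shows that no
$Z_k$ is rigid over a finite field. The set $V_k$ involves infinitely many
primes and needs more work.

\section{Curves over finite fields}\label{sec:finite}

From now on, $K$ is finite, and $R$ and $R'$ are \emph{curve rings}, by which we
mean integrally closed affine domains of dimension $1$. So, $R$ consists of the
elements of a global function field that are regular outside a finite,
non-empty set of places, whose sum is a divisor $D$. Let $\cP$ be the set of
maximal ideals of $R$, with norms $\No(\fp)=|R/\fp|$. The zeta function
\[
    \zeta_R(s)\,=\,\prod_{\fp\in\cP}\bigl(1-\No(\fp)^{-s}\bigr)^{-1}
\]
converges for $s>1$ and diverges at $s=1$; see \cite[Ch.~5]{Rosen}. The
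Riemann--Roch spaces $L_n=L(nD)$ are finite and exhaust $R$. For
$\vL\subseteq R$, we put $\dens(\vL)=\lim_{n}|\vL\cap L_n|/|L_n|$ if the limit
exists. A coset of a subgroup $H$ of finite index has density $1/[R:H]$,
because $L_n+H=R$ for large $n$.

We need the usual sieve for $k$-free elements. For number fields, the version
with its tail estimate can be found in \cite[Sec.~3]{GK}.

\begin{lemma}\label{lem:sieve}
Let\/ $k\geqslant2$, let\/ $U\subset R$ be finite, and let\/
$\vO_{\fp}\subsetneq R/\fp^k$ be given for each\/ $\fp\in\cP$. Assume that\/
$\vO_{\fp}$ lies in the image of\/ $U$ for all but finitely many\/ $\fp$. Then,
the set\/ $\vL$ of all\/ $x\in R$ with\/ $(x\bmod\fp^k)\notin\vO_{\fp}$ for
every\/ $\fp$ has density\/
$\prod_{\fp}\bigl(1-|\vO_{\fp}|\No(\fp)^{-k}\bigr)>0$. In particular,
$\dens(V_k)=1/\zeta_R(k)$.
\end{lemma}

\begin{proof}
Let $g$ be the genus and $q$ the size of the full constant field. A non-zero
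space $L(E)$ has at most $q^{\deg E+1}$ elements, while
$|L_n|\geqslant q^{n\deg D+1-g}$ by Riemann's inequality. Since
$L_n\cap\fp^k=L(nD-k\fp)$, we get
\[
   \bigl|(L_n\cap\fp^k)\setminus\{0\}\bigr|\,\leqslant\,q^g\,|L_n|\,\No(\fp)^{-k}
   \qquad\text{for all $n$ and $\fp$}.
\]
Let $\vL_M$ be defined by the conditions with $\No(\fp)\leqslant M$ only. By the
CRT, its density is the corresponding partial product. Take $M$ large, and $n$
so large that $U\subseteq L_n$. An element of $(\vL_M\setminus\vL)\cap L_n$ lies in
$U$, or differs from an element of $U$ by a non-zero element of some
$L_n\cap\fp^k$ with $\No(\fp)>M$. So, the upper density of $\vL_M\setminus\vL$ is
at most $q^g|U|\sum_{\No(\fp)>M}\No(\fp)^{-k}$, which tends to $0$ as
$M\to\infty$. The convergence of this series also makes the product positive.
\end{proof}

As in \cite{BBHLN}, a subset of $R$ is \emph{admissible} (for $k$) if it misses a
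residue class modulo each $\fp^k$. By Lemma~\ref{lem:sieve}, a finite set $E$ is
admissible if and only if $t+E\subseteq V_k$ for some $t$; take for $\vO_{\fp}$
the image of $-E$. The next lemma takes over the role of
Lemma~\ref{lem:bertini}.

\begin{lemma}\label{lem:match}
Let\/ $k,\ell\geqslant2$, and let\/ $A\colon R\to R'$ be an additive bijection.
Assume that a finite set\/ $E$ is admissible for\/ $k$ if and only if\/ $A(E)$ is
admissible for\/ $\ell$. Then, there is a bijection\/ $\fp\mapsto\fp'$ between the
maximal ideals such that\/ $A(\fp^k)=\fp'^{\,\ell}$ for all\/ $\fp$.
\end{lemma}

\begin{proof}
Let $\cB_N$ be the finite set of ideals $\fp^k$ of index $N$, and define $\cB_N'$
likewise for $R'$ and $\ell$. Both are empty for $N<4$. We show by induction
that $A$ maps $\cB_N$ onto $\cB'_N$. By symmetry, it suffices to prove that
$H=A^{-1}(\fb')$ belongs to $\cB_N$ for each $\fb'\in\cB_N'$.

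Let $J$ be the intersection of all members of the $\cB_n$ with $n<N$, where
$J=R$ if there are none. The induction hypothesis and the CRT in $R'$ give
$H+J=R$. Suppose that $H\notin\cB_N=\{\fb_1,\ldots,\fb_r\}$. Then, there are
$x,y\in R\setminus H$ such that each $\fb_j$ contains $x$ or $y$. This is trivial
for $r=0$. Otherwise, the ideals $\bigcap_{j\ne i}\fb_j$ add up to $R$, so one of
them contains some $x\notin H$. For this $i$, we take $y\in\fb_i\setminus H$, which
exists because $\fb_i\neq H$ and both have index $N$.

If $x\not\equiv y \bmod H$, let $E_0=\{0,x,y\}$. If $x\equiv y \bmod H$, let
$E_0=\{0,x,z,z+y\}$, where $z\in J$ is not congruent to $0$ or $\pm x$ modulo $H$.
Such a $z$ exists because $N\geqslant4$. The elements of $E_0$ are distinct modulo
$H$, and we add elements of $J$ to obtain a system $E$ of representatives of
$R/H$.

Modulo a member of $\cB_n$ with $n<N$, the set $E$ only meets the classes of
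$0$, $x$ and $y$, whereas $n\geqslant4$. Modulo each $\fb_j$, two of its $N$
elements coincide. Modulo an ideal of larger index, it has too few elements
to meet every class. So, $E$ is admissible. But $A(E)$ meets every class modulo
$\fb'$, a contradiction.
\end{proof}

Over an infinite field, such a matching of the primes left very little room
for $A$. Here, every matching that respects the norms occurs. The proof is a
back-and-forth construction, akin to the model-theoretic treatment of the
square-free integers by Bhardwaj and Tran \cite{BT}.

\begin{prop}\label{prop:extend}
Let\/ $k\geqslant2$, and let\/ $\fp\mapsto\fp'$ be a norm-preserving bijection between
the maximal ideals of\/ $R$ and\/ $R'$. Let\/ $\phi\colon U\to U'$ be an isomorphism
between finite\/ $K$-subspaces of\/ $R$ and\/ $R'$ such that
\begin{equation}\label{eq:compatible}
    \phi(U\cap\fp^k)\,=\,U'\cap\fp'^{\,k}\qquad\text{for all }\fp .
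\end{equation}
Then, $\phi$ extends to a\/ $K$-linear bijection\/ $A\colon R\to R'$ with\/
$A(\fp^k)=\fp'^{\,k}$ for all\/ $\fp$.
\end{prop}

\begin{proof}
Let $x\in R\setminus U$. We extend $\phi$ to $U+Kx$ while keeping
\eqref{eq:compatible}. Let $\cP_0$ consist of the $\fp$ with $x\in U+\fp^k$ or
$\No(\fp)^k\leqslant|U|$. This set is finite, since $x-u\ne0$ for all $u\in U$.

By \eqref{eq:compatible}, $\phi$ induces an isomorphism between the images of $U$
in $R/\fp^k$ and of $U'$ in $R'/\fp'^{\,k}$. These quotients have equal
dimension, so we can extend it to a $K$-linear bijection
$\phi_{\fp}\colon R/\fp^k\to R'/\fp'^{\,k}$. By Lemma~\ref{lem:sieve}, infinitely
many $x'\in R'$ satisfy
\[
   x'\bmod\fp'^{\,k}=\phi_{\fp}(x\bmod\fp^k)\ \text{ for }\fp\in\cP_0
   \qquad\text{and}\qquad
   x'\notin U'+\fp'^{\,k}\ \text{ for }\fp\notin\cP_0 .
\]
Choose one outside $U'$, and extend $\phi$ linearly by $x\mapsto x'$. For
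$\fp\in\cP_0$, the extension reduces to a restriction of the bijection
$\phi_{\fp}$, which gives \eqref{eq:compatible}. For $\fp\notin\cP_0$, we have
$(U+Kx)\cap\fp^k=U\cap\fp^k$, and likewise in $R'$, so \eqref{eq:compatible}
persists.

The same step applies to $\phi^{-1}$. As $R$ and $R'$ are countable, we can
alternate between the two steps in such a way that the domains exhaust $R$ and
the images exhaust $R'$. The union of these maps is the required $A$.
\end{proof}

\begin{theorem}\label{thm:finite}
Let\/ $R$ and\/ $R'$ be curve rings over a finite field\/ $K$, and let\/
$k,\ell\geqslant2$.
\begin{enumerate}\itemsep=2pt
\item A\/ $K$-linear bijection\/ $A\colon R\to R'$ with\/ $A(V_k(R))=V_{\ell}(R')$
  exists if and only if\/ $k=\ell$ and\/ $\zeta_R=\zeta_{R'}$.
\item The group\/ $\stab(V_k(R))$ consists of the\/ $K$-linear bijections that
  permute the ideals\/ $\fp^k$. It induces every norm-preserving permutation
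  of\/ $\cP$, acts transitively on\/ $V_k(R)$, and has the cardinality of the
  continuum. In particular, $V_k(R)$ is never rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
A map as in (1) preserves the admissibility of finite sets in both
directions. By Lemma~\ref{lem:match}, the numbers $\No(\fp)^k$ and
$\No(\fp')^{\ell}$ agree, with multiplicities. So, $\zeta_R(ks)$ and
$\zeta_{R'}(\ell s)$ have the same Euler product, and its abscissa of
convergence gives $k=\ell$. Conversely, $\zeta_R$ determines the number of primes
of each norm, and Proposition~\ref{prop:extend} applies with $U=0$.

The first two claims of (2) follow from the same two results. For
$x,x'\in V_k$, the map $Kx\to Kx'$ with $x\mapsto x'$ satisfies
\eqref{eq:compatible}, which gives transitivity. All norms are powers of $|K|$
and $\sum_{\fp}\No(\fp)^{-1}$ diverges, so infinitely many norms are shared by
several primes. This yields continuum many permutations. Since $R$ is
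countable and finitely generated, there are at most continuum many linear
bijections, and only countably many standard ones.
\end{proof}

Together, Theorems~\ref{thm:line} and~\ref{thm:finite} answer (Q1) for every
field.

\section{Extended symmetries and isogenies}\label{sec:dyn}

The additive group of a curve ring $R$ acts by translation on the compact
space $\{0,1\}^R$ of subsets of $R$. Let $\XX_k(R)$ be the orbit closure of
$V_k(R)$. We now take $K$ to be the prime field, so that $K$-linear just means
additive. As for number fields \cite{BBHLN,GK}, the shift space has a local
description.

\begin{lemma}\label{lem:hull}
The space\/ $\XX_k(R)$ consists of all admissible subsets of\/ $R$.
\end{lemma}

\begin{proof}
The admissible sets form a closed invariant set that contains $V_k$.
Conversely, let $W\subset R$ be finite and $E\subseteq W$ admissible. For the
$w\in W\setminus E$, choose distinct primes $\fp_w$ such that $W$ embeds into
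$R/\fp_w^k$. Let $\vO_{\fp_w}$ consist of all classes except that of $-w$, and
let $\vO_{\fp}$ be the image of $-E$ for all other $\fp$. Lemma~\ref{lem:sieve}
gives a $t\in R$ with $(V_k-t)\cap W=E$.
\end{proof}

Following \cite{GK}, a \emph{conjugacy} from $\XX_k(R)$ to $\XX_{\ell}(R')$ is a
homeomorphism $\Phi$ between them, together with a group isomorphism
$A\colon R\to R'$, such that $\Phi(t+\vL)=A(t)+\Phi(\vL)$ for all $t$ and $\vL$. The
next proof adapts the method of Mentzen \cite{Men}, see also \cite{BBHLN}, to
torsion groups.

\begin{prop}\label{prop:affine}
For every conjugacy\/ $(\Phi,A)$, one has\/ $A(V_k(R))=V_{\ell}(R')$, and there is
a\/ $t'\in R'$ such that\/ $\Phi(\vL)=t'+A(\vL)$ for all\/ $\vL\in\XX_k(R)$.
\end{prop}

\begin{proof}
The map $\Psi(\vL)=A^{-1}(\Phi(\vL))$ is continuous and injective, and commutes
with the translations. Since the empty set is the only fixed point of either
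shift, $\Psi(\varnothing)=\varnothing$. By compactness, whether $0\in\Psi(\vL)$
depends only on the intersection of $\vL$ with a fixed finite set. As $R$ is a
torsion group, we may take this set to be a subgroup $U$. Then,
\begin{equation}\label{eq:blocks}
    \Psi(\vL)\cap C\,=\,\Psi(\vL\cap C)\qquad\text{for every coset $C$ of $U$}.
\end{equation}
So, $B=\Psi(\{0\})$ is a non-empty subset of $U$. Call a set \emph{sparse} if it
meets each coset of $U$ at most once. For sparse admissible $\vL$, we have
$\Psi(\vL)=\vL+B$.

We claim that $|B|=1$. Fix a prime $\fp'$ of $R'$, put $H=A^{-1}(\fp'^{\,\ell})$,
and let $b(\fp')\geqslant1$ be the number of classes of $B$ modulo $H$. Choose a
sparse $\vL\subset V_k(R)$ with a point in each coset of $H$ that meets $V_k(R)$
in an infinite set. The set $\vL+B$ misses some coset $c+H$. Hence, the
$b(\fp')$ cosets in $c-B+H$ meet $V_k(R)$ in finite sets. Using this for
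finitely many $\fp'$ at a time, the CRT in $R'$ gives
\[
   \frac{1}{\zeta_R(k)}\,=\,\dens\bigl(V_k(R)\bigr)\,\leqslant\,
   \prod_{\fp'}\Bigl(1-\frac{b(\fp')}{\No(\fp')^{\ell}}\Bigr)
   \,\leqslant\,\frac{1}{\zeta_{R'}(\ell)} .
\]
The last inequality is strict if $|B|\geqslant2$. The inverse conjugacy gives
$1/\zeta_{R'}(\ell)\leqslant1/\zeta_R(k)$, which proves the claim. After composing
$\Phi$ with a translation, we may assume that $\Phi(\{0\})=\{0\}$. This condition
is symmetric in $\Phi$ and $\Phi^{-1}$.

Next, let $E\subset R$ be finite and admissible, with $H$ as before. The
intersection of $H$ with all $\fp^k$ of index at most $|E|$ is an infinite
group. Moving each point of $E$ by a suitable element of it, we get a sparse
admissible set with the same classes modulo $H$. This set is fixed by $\Psi$, so
it misses a coset of $H$. Thus, $A(E)$ is admissible. By symmetry,
Lemma~\ref{lem:match} applies. So, $A(V_k(R))=V_{\ell}(R')$, and $\Psi$ maps
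$\XX_k(R)$ onto itself.

It remains to show that $\Psi$ is the identity. Let $E\subseteq U$ be admissible,
with some point $e\in E$, and suppose that $u\in\Psi(E)\setminus E$. Choose $\fp$
with $U\cap\fp^k=0$, and put $N=\No(\fp)^k$. By the CRT, there is a sparse set
$F$ of $N-1$ points outside $U$ that represent all classes modulo $\fp^k$
except that of $u$, and that are congruent to $e$ modulo every other $\fq^k$ of
index at most $N+|E|$. Then, $E\cup F$ is admissible. However, its image
$\Psi(E)\cup F$ meets all classes modulo $\fp^k$, which is impossible. So,
$\Psi(E)\subseteq E$. Since $\Psi$ permutes the finitely many admissible subsets of
$U$, it fixes each of them, and \eqref{eq:blocks} completes the proof.
\end{proof}

Conversely, an additive bijection $A$ with $A(V_k(R))=V_{\ell}(R')$ induces the
conjugacy $\vL\mapsto A(\vL)$. Also, $R$ and $R'$ have the same characteristic
whenever their additive groups are isomorphic or their zeta functions agree.
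With Theorem~\ref{thm:finite}, we arrive at the classification.

\begin{theorem}\label{thm:dyn}
Let\/ $R$ and\/ $R'$ be curve rings over finite fields, and\/ $k,\ell\geqslant2$.
The shifts\/ $\XX_k(R)$ and\/ $\XX_{\ell}(R')$ are conjugate if and only if\/
$k=\ell$ and\/ $\zeta_R=\zeta_{R'}$. In the homeomorphism group of\/ $\XX_k(R)$, the
translation group\/ $R$ is its own centraliser, while its normaliser is the
uncountable group\/ $R\rtimes\stab(V_k(R))$. \qed
\end{theorem}

\begin{coro}
Let\/ $C$ and\/ $C'$ be smooth, projective, geometrically irreducible curves
over\/ $\FF_q$, each with a chosen rational point. Let\/ $R$ and\/ $R'$ be the
rings of functions that are regular away from these points. Then, $\XX_k(R)$
and\/ $\XX_k(R')$ are conjugate if and only if the Jacobians of\/ $C$ and\/ $C'$
are isogenous over\/ $\FF_q$.
\end{coro}

\begin{proof}
We have $\zeta_R(s)=P_C(q^{-s})/(1-q^{1-s})$, where $P_C$ is the reciprocal of the
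characteristic polynomial of Frobenius on the Jacobian. By Tate's theorem
\cite[Thm.~1]{Tate}, two Abelian varieties over $\FF_q$ are isogenous if and
only if these characteristic polynomials agree.
\end{proof}

For example, the elliptic curves $y^2=x^3+1$ and $y^2=x^3+2$ over $\FF_5$ both
have six points, since cubing permutes $\FF_5$. Their affine coordinate rings
are not isomorphic, because $2$ is not a sixth power in $\FF_5$. Still, their
$k$-free shifts are conjugate for every $k\geqslant2$. By \cite[Thm.~1.4]{GK},
this cannot happen for number fields, not even for those with equal zeta
functions.

Some related cases are not covered here. Seguin's Question~1.2 also allows
base rings that are not fields, and algebras with zero divisors. Moreover, we
have not determined the stabiliser of the irreducible polynomials in
$\FF_q[X]$. The construction in Proposition~\ref{prop:extend} rests on the
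convergence of $\sum_{\fp}\No(\fp)^{-k}$, and does not apply to them.

\end{document}
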